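\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[T1]{fontenc}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cri}[subsubsection]{Criterion}
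\numberwithin{equation}{section}

\begin{document}

\title[Rees construction without finiteness conditions]{The non-abelian Rees construction without finiteness conditions, and numerical equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'e has attached a quasi-homogeneous variety to any rigid tensor category that has a fiber functor and satisfies two finiteness conditions. We remove both conditions. We then show that the resulting deformation is always governed by a single filtration, defined over the base field and indexed by an ordered group, whose associated graded is the semisimple quotient of the category. We also determine which homogeneous spaces occur and which of these categories are quasi-abelian, answering questions of Andr\'e and Bondal. For motives, we obtain a filtration of cohomology that detects numerical equivalence, and a theorem of Clozel--Deligne type over finitely generated fields which is not restricted to abelian varieties.
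\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction.}

\subsection{} Let $K$ be a field of characteristic $0$. Let $\sC$ be a pseudo-abelian rigid $K$-tensor category, and $\bar\sC=\sC/\sN$ its quotient by the maximal tensor ideal. Suppose that

\smallskip
P1) there is a faithful tensor functor $\omega:\sC\to\Vect_K$.
\smallskip

\noindent By the work of Andr\'e--Kahn and O'Sullivan \cite{AK}\cite{OS1}, one has $\bar\sC\cong\Rep G$ for a proreductive group $G$, and $\sC$ is the category of equivariant vector bundles on an affine $G$-scheme $\X$ with a fixed point. For filtered vector spaces, $G=\Gm$ and $\X=\mathbb A^1$: this is the Rees construction.

Andr\'e's Galois correspondence \cite[Th.~2.3.1]{A} says that $\X$ is a quasi-homogeneous variety under two further conditions:

\smallskip
P2) the objects of $\sC$ are generated by a single one;

P3) the morphisms of $\sC$ are generated by finitely many of them.
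\smallskip

\noindent He also treats the case where only P3 fails. Condition P2 is a strong one. It excludes the category of all motives over a finite field, and already $\Rep \mathbb G_a^2$.

\subsection{} Our main result, Theorem \ref{T1}, assumes P1 alone. Its first part extends the correspondence, and follows rather directly from O'Sullivan's theory. The substance lies in the second part: \emph{the passage from $\sC$ to $\bar\sC$ is always the passage from a filtration to its associated graded}. The filtration is defined over $K$ and is stable under all tensor automorphisms of $\omega$. It is indexed by a totally ordered abelian group, and every such group is needed. The theorem becomes false if P1 is weakened by allowing super vector spaces (\S\ref{limits}).

\subsection{} We next answer two questions left open in \cite[\S1.1.3, \S3.1.2]{A}. A homogeneous space that has a non-trivial affine embedding always has a fix-pointed one (Theorem \ref{T2}). The category $\sC$ is quasi-abelian as soon as it has kernels; when $\X$ is of finite type, this happens exactly when $\X$ is a representation of dimension at most $2$ (Theorem \ref{T3}).

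\subsection{} For homological motives, the equality $\sC=\bar\sC$ is the standard conjecture D. Andr\'e used his correspondence to reprove the theorem of Clozel \cite{Cl} and Deligne on abelian varieties over finite fields, and to treat abelian varieties whose endomorphism ring has center $\Z$. Conjecture D for all abelian varieties now follows from OpenAI's preprint on the Hodge conjecture in the CM case \cite{OA}, through earlier work of Milne (see \cite{M2}). We do not use this. Beyond abelian varieties, the closest results we know are Andr\'e's two criteria \cite[\S3.4]{A} and a theorem of Milne \cite[Th.~0.2]{M1}. The latter deduces Conjecture D for the powers of a motive over a \emph{finite} field, for infinitely many $\ell$, from the Tate conjecture for its square.

We show that if Conjecture D fails for the powers of a self-dual motive, over any field, then its realization contains an invariant flag of isotropic subspaces satisfying a determinant relation (Theorem \ref{T5}). This extends Milne's theorem to finitely generated fields, and gives cases in which no Tate conjecture is needed (Theorem \ref{T6}). We do not prove Conjecture D in general: Theorem \ref{T6} keeps a Clozel-type condition on $\ell$, and at the other primes we only reduce the problem to motives of rank one.

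\subsection{} The main tool is Kempf's optimal cocharacter \cite{Ke}. The principle that its filtration inherits all symmetries of the situation is due to him, and is familiar from tensor product theorems \cite{RR}\cite{To}. Kempf's theorem handles finitely many morphisms of $\sC$ at a time, and the filtrations it yields need not be compatible with one another. We overcome this by a compactness argument, modeled on the proof that a local domain is dominated by a valuation ring.

\section{Tensor categories and filtrations}

\subsection{The setting}\label{setting}

\subsubsection{} Tensor categories are essentially small, $K$-linear and symmetric, but not necessarily abelian. Reductive groups need not be connected, and $\bar K$ is an algebraic closure of $K$.

Let $\sC$ be pseudo-abelian and rigid, and satisfy P1. We use the following results of \cite{AK}\cite{OS1}, recalled in \cite[\S1.2.3]{A}: the category $\bar\sC$ is semisimple tannakian, and the projection $\sC\to\bar\sC$ is conservative and has a tensor section $\sigma$. Fix $\sigma$ and put $G=\Aut^\otimes(\omega\sigma)$. We may then identify the objects of $\sC$ with those of $\Rep G$, in such a way that
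\begin{equation}\label{hom}
\sC(V,W)=\Hom_G(V,W)\oplus\sN(V^\vee\otimes W)\subset\Hom_K(V,W).
\end{equation}
Here $\sN(V)$ stands for $\sN(\one,V)\subset V$. For every $G$-map $f:V\to W$, one has
\begin{equation}\label{ax}
f(\sN(V))\subset\sN(W),\quad \sN(V)\otimes\sN(W)\subset\sN(V\otimes W),\quad \sN(\one)=0.
\end{equation}

\subsubsection{}\label{Gcat} Conversely, let $G$ be proreductive, and let subspaces $\sN(V)\subset V$ satisfy \eqref{ax}. Since composition is a contraction of tensors, \eqref{hom} defines a rigid tensor category, with a tensor ideal $\sN$ whose quotient is $\Rep G$. The elements of the algebra $\sN(V,V)$ have trace zero, so this algebra is nilpotent. Hence every idempotent is conjugate to a $G$-linear one, and the category is pseudo-abelian.

We call such a category a \emph{$G$-category}. Thus the $G$-categories, for varying $G$, are exactly the categories with which we started. The group $H=\Aut^\otimes\omega$ is the closed subgroup of $G$ that fixes every $\sN(V)$ pointwise.

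\subsubsection{}\label{null} A vector $v\in V$ is \emph{null} if all $G$-invariant homogeneous polynomials of positive degree vanish at $v$. Equivalently, $0$ lies in the closure of its orbit. Every $v\in\sN(V)$ is null, because a $G$-map $V^{\otimes d}\to\one$ sends $v^{\otimes d}$ into $\sN(\one)=0$.

\subsection{Filtrations and Kempf's theorem}

\subsubsection{} Let $\Gamma$ be a totally ordered abelian group. A \emph{$\Gamma$-filtration} on a finite-dimensional space $V$ is given by a function $\nu:V\setminus\{0\}\to\Gamma$ that admits a \emph{splitting basis} $(e_a)$, meaning that
\[
\nu\Big(\sum c_ae_a\Big)=\min\{\nu(e_a): c_a\ne0\}.
\]
The subspaces $F^\gamma V$ and $F^{>\gamma}V$ are defined by $\nu\ge\gamma$ and $\nu>\gamma$. The tensor product of two filtered spaces has splitting basis $(e_a\otimes e'_b)$, with values $\nu(e_a)+\nu(e'_b)$. One gets a rigid tensor category $\Fil_\Gamma$, with a tensor functor $\gr$ to the category $\Gr_\Gamma$ of $\Gamma$-graded spaces.

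A \emph{tensor filtration} on $\Rep G$ is a lifting of the forgetful functor to a tensor functor $\Rep G\to\Fil_\Gamma$. A cocharacter $\lambda$ defines one, with $\Gamma=\Z$: the space $F^i_\lambda V$ is the sum of the weight spaces of weight $\ge i$. For $G$ algebraic, the Hilbert--Mumford criterion says that $v$ is null if and only if $v\in F_\lambda^{>0}V_{\bar K}$ for some cocharacter $\lambda$ over $\bar K$.

\begin{lemma}[after Kempf]\label{K}
Let $G$ be a reductive algebraic $K$-group, $G'$ a closed normal subgroup and $H$ a closed subgroup. Let $U\subset V$ and $U'\subset V'$ be $H$-stable subspaces of representations of $G$. Assume that some cocharacter $\lambda$ of $G'_{\bar K}$ satisfies
\begin{equation}\label{adm}
U\subset F_\lambda^{>0}V_{\bar K},\qquad U'\subset F^0_\lambda V'_{\bar K}.
\end{equation}

a) There is such a $\lambda$ defined over $K$ for which $F_\lambda$ is $H$-stable on every representation of $G$.

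b) Suppose that $G'=G$, that $U'=0$, and that $H$ acts trivially on $U$. Let $R$ be a faithful representation of $G$. Then one may also require that the character $\chi=\bigotimes_i(\det\gr^i_\lambda R)^{\otimes i}$ of $H$ has finite order.
\end{lemma}

\begin{proof}
If $U=0$, take $\lambda$ trivial. Otherwise fix a faithful $R$ and put
\[
\|\lambda\|^2=\sum_i i^2\dim\gr^i_\lambda R,\qquad a(\lambda)=\max\{i:U\subset F^i_\lambda V_{\bar K}\}.
\]
Bases of $U$ and $U'$ define a $K$-point $y$ of some $V^m\oplus V'^{\,n}$. Condition \eqref{adm} says that $\lim_{t\to0}\lambda(t)y$ exists and lies in the closed invariant subset $0\oplus V'^{\,n}$. Applied to the identity component of $G'$, Theorems 3.4 and 4.2 of \cite{Ke} give the following. On the cocharacters satisfying \eqref{adm}, the ratio $a(\lambda)/\|\lambda\|$ attains its maximum. The indivisible maximizers, called optimal, all define the same parabolic subgroup $P$, and are conjugate under $P$. Every maximal torus of $P$ contains one of them, and one of them is defined over $K$.

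In particular, all optimal cocharacters define the same filtration. Conjugation by $H(\bar K)$ preserves \eqref{adm}, the function $a$ and the norm. It therefore preserves this filtration, which proves a).

For b), note that $H^\circ\subset P$. Over $\bar K$, choose a maximal torus $T$ of $H^\circ$, a maximal torus of $P$ containing $T$, and an optimal $\lambda$ in the latter. A cocharacter $\mu$ of $T$ fixes $U$, so $a(n\lambda\pm\mu)=n\,a(\lambda)$ for all $n\ge1$. Optimality gives $\|n\lambda\pm\mu\|\ge n\|\lambda\|$ for all $n$, hence $\langle\lambda,\mu\rangle=0$ for the associated scalar product. But $\langle\lambda,\mu\rangle$ is the exponent of $\chi\circ\mu$. Thus $\chi$ is trivial on $T$, hence on $H^\circ$.
\end{proof}

\section{The Rees construction without finiteness conditions}

\subsection{The correspondence and the filtration}

\subsubsection{} Let $G$ be a proreductive $K$-group. A \emph{Rees space} for $G$ is a pair $(\X,x)$, where $\X$ is an affine $G$-scheme having a $G$-fixed $K$-point $o$, and $x\in\X(K)$ is a point whose orbit map induces an injection $\sO(\X)\to\sO(G)$. Then $\sO(\X)^G=K$, so that $\X$ is fix-pointed in the sense of \cite{A}. If $G$ and $\X$ are of finite type, this is a fix-pointed affine quasi-homogeneous variety with a rational point in its open orbit.

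\begin{thm}\label{T1}
Let $G$ be any proreductive $K$-group.

\smallskip
1) The assignment $(\X,x)\mapsto(\Vect_G(\X),x^*)$ is a bijection from isomorphism classes of Rees spaces to $G$-categories. For a homomorphism $u:G'\to G$, the $u$-equivariant morphisms $\X'\to\X$ correspond bijectively to the tensor functors $\sC\to\sC'$ extending the restriction $u^*$.

The scheme $\X$ is a filtered limit of fix-pointed affine quasi-homogeneous varieties. The stabilizer of $x$ is $H$, and the fpqc quotient $G/H$ is the intersection of the non-empty invariant open subschemes of $\X$.

\smallskip
2) For every $G$-category $\sC$, there are a totally ordered abelian group $\Gamma$ and an $H$-stable tensor $\Gamma$-filtration $F$ on $\Rep G$ with the following property: every morphism $f$ of $\sC$ is filtered, and $f\in\sN$ if and only if $\gr f=0$. One thus has a commutative diagram of tensor functors
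\[
\begin{CD}
\sC @>F>> \Fil_\Gamma\\
@VVV @VV{\gr}V\\
\bar\sC @>>> \Gr_\Gamma
\end{CD}
\]
with faithful rows. Under P2, one can take $\Gamma$ finitely generated. Under P2 and P3, one can take $F=F_\lambda$ for a cocharacter $\lambda$ of $G$ defined over $K$.

\smallskip
3) Every tensor filtration $F$ on $\Rep G$ defines a $G$-category $\sC_F$, with $\sN(V)=F^{>0}V$. The $G$-categories are exactly the tensor subcategories of the various $\sC_F$ that contain $\Rep G$.
\end{thm}

\subsection{Proof of 1)} By semisimplicity, $A\mapsto (-\otimes A)^G$ is an equivalence from representations of $G$ of arbitrary dimension to linear functors from $\Rep G$ to vector spaces. It sends $\sO(G)$, with left translation, to the forgetful functor. Hence subrepresentations $A\subset\sO(G)$ correspond to families of subspaces $S(V)\subset V$ stable under $G$-maps. Explicitly, $A$ is spanned by the coefficients $g\mapsto\langle\xi,gv\rangle$ with $v\in S(V)$ and $\xi\in V^\vee$. Products of coefficients are coefficients of tensor products.

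Families $\sN$ satisfying \eqref{ax} thus correspond to subrepresentations $\m\subset\sO(G)$ with $\m^2\subset\m$ and $\m^G=0$. These correspond to Rees spaces: put $A=K\oplus\m$ and $\X=\Spec A$, let $o$ be defined by $\m$, and let $x$ be the image of $1\in G$. Evaluation at $x$ identifies the equivariant maps $V\otimes\sO_\X\to W\otimes\sO_\X$ with $\sC(V,W)$. Every equivariant vector bundle is a quotient of some $V\otimes\sO_\X$, hence a direct summand by reductivity. Since $\sC$ is pseudo-abelian, $\sC\cong\Vect_G(\X)$.

A tensor functor extending $u^*$ amounts to a natural, unital and multiplicative family of maps
\[
(V\otimes A)^G\to(V\otimes A')^{G'}=(V\otimes\Ind_{G'}^GA')^G .
\]
This is a map of $G$-algebras $A\to\Ind_{G'}^GA'$, that is, a map of $G'$-algebras $A\to A'$ (compare \cite[Th.~1.4.2]{A}).

For $v\in\sN(V)$, let $\X_v\subset V$ be the closure of the orbit $Gv$. It contains $0$ by \S\ref{null}, and $\sO(\X_v)$ is the subalgebra of $A$ generated by the coefficients of $v$. Taking direct sums of vectors, one sees that $\X$ is the filtered limit of the $\X_v$ (such limits are used in \cite{OS2}). The point $x$ maps to $v$, so its stabilizer is $H$.

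A closed $G$-subscheme containing $x$ is all of $\X$, so $G/H$ is contained in every non-empty invariant open subscheme. Conversely, let $y\in\X(\Lambda)$ lie in all of them, where $\Lambda$ is a $K$-algebra. Its image $y_v$ in $\X_v$ lies in the open orbit. Hence the closed subscheme $\{g: gv=y_v\}$ of $G_\Lambda$ is faithfully flat over $\Lambda$. The intersection of these subschemes is the spectrum of a filtered colimit of faithfully flat algebras, so it is faithfully flat as well. Over it one has $y=gx$. \qed

\subsection{Proof of 2) and 3)} We may assume that the objects of $\Rep G$ form a set.

\subsubsection{Consistent sets} A \emph{condition} is a triple $(V,U,\epsilon)$, where $V\in\Rep G$, the subspace $U\subset V$ is $H$-stable, and $\epsilon$ is one of the signs $>$ and $\ge$. Let $G_0$ be an algebraic quotient of $G$. A cocharacter $\lambda$ of $(G_0)_{\bar K}$ \emph{satisfies} the condition if $G$ acts on $V$ through $G_0$, and $U$ is contained in $F_\lambda^{>0}V_{\bar K}$ or in $F_\lambda^{0}V_{\bar K}$, according to the sign. One can always enlarge $G_0$, since a positive multiple of $\lambda$ lifts to any larger algebraic quotient.

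Call a set of conditions \emph{consistent} if each of its finite subsets is satisfied by some cocharacter. The set of all $(V,\sN(V),>)$ is consistent. Indeed, bases of finitely many $\sN(V)$ together form one vector in $\sN(W)$, for a suitable direct sum $W$, and this vector is null. By Zorn's lemma, our set is contained in a maximal consistent set $\Sigma$.

\subsubsection{Choice of flags}\label{flags} By a flag $\varphi$ in $V$ we mean a chain of subspaces containing $0$ and $V$. Let $\p(\varphi)\subset\End V$ be the algebra of endomorphisms preserving it. The only subspaces stable under $\p(\varphi)$ are the members of $\varphi$, and $F_\lambda^0\End V$ consists of the endomorphisms preserving $F_\lambda V$. So $\lambda$ satisfies $(\End V,\p(\varphi),\ge)$ if and only if every $F^i_\lambda V$ is a member of $\varphi$.

\smallskip
\emph{Claim. Every $V\in\Rep G$ has a flag $\varphi_V$ of $H$-stable $K$-subspaces such that $(\End V,\p(\varphi_V),\ge)\in\Sigma$.}
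\smallskip

Let $\mathrm{Fl}$ be the variety of flags of all types in $V_{\bar K}$. For a finite subset $\Sigma_0\subset\Sigma$, choose $G_0$ through which $G$ acts on $V$ and on the representations occurring in $\Sigma_0$. Let $Z(\Sigma_0)\subset\mathrm{Fl}$ be the set of flags whose members include all the $F^i_\lambda V_{\bar K}$, for some $\lambda$ satisfying $\Sigma_0$. It does not depend on $G_0$.

\emph{The set $Z(\Sigma_0)$ is Zariski closed.} Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ in $(G_0^\circ)_{\bar K}$. Every cocharacter has the form $g\lambda g^{-1}$, with $\lambda$ a dominant cocharacter of $T$. The spaces $F^i_\lambda$ are $B$-stable sums of $T$-weight spaces. As $\lambda$ varies, there are therefore only finitely many possibilities for the flag it defines on $V_{\bar K}$ and for the spaces $F^0_\lambda$, $F^{>0}_\lambda$ in the representations of $\Sigma_0$. For each possibility, consider the pairs $(gB,\varphi)$ such that $g\lambda g^{-1}$ satisfies $\Sigma_0$ and all the $gF^i_\lambda V_{\bar K}$ are members of $\varphi$. They form a closed subset of $(G_0^\circ)_{\bar K}/B\times\mathrm{Fl}$. Its image in $\mathrm{Fl}$ is closed because the first factor is projective, and $Z(\Sigma_0)$ is the finite union of these images.

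\emph{The set $Z(\Sigma_0)$ contains an $H$-stable flag defined over $K$.} Apply Lemma \ref{K} a) to $G_0$ and the image of $H$, taking for $U$ and $U'$ the direct sums of the subspaces that occur in $\Sigma_0$ with the signs $>$ and $\ge$. The flag of the resulting filtration on $V$ has the required properties.

Now $Z(\Sigma_0\cup\Sigma_1)\subset Z(\Sigma_0)\cap Z(\Sigma_1)$. Since $\mathrm{Fl}$ is noetherian, one of the sets $Z(\Sigma_0)$ is contained in all the others. Choose in it an $H$-stable flag $\varphi_V$ defined over $K$. Adding $(\End V,\p(\varphi_V),\ge)$ to $\Sigma$ preserves consistency, so the claim follows from maximality.

\subsubsection{Choice of weights} Let $I$ be the set of finite subsets of $\Sigma$. For each $i\in I$, choose a cocharacter $\lambda_i$ satisfying $i$, and let $\nu_i$ be the function defining $F_{\lambda_i}$. Choose an ultrafilter on $I$ containing the sets $\{i: s\in i\}$ for all $s\in\Sigma$; the words ``almost all'' refer to it. Let $\Gamma$ be the corresponding ultrapower of $\Z$. It is a totally ordered abelian group.

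Fix $V$. By maximality $\Sigma$ contains $(V,0,\ge)$, so $\nu_i$ is defined on $V$ for almost all $i$. Put
\[
\nu(v)=(\nu_i(v))_{i}\in\Gamma\qquad(v\in V\setminus\{0\}).
\]
By \S\ref{flags}, for almost all $i$ the steps of $F_{\lambda_i}V$ are members of the fixed flag $\varphi_V$. A $K$-basis adapted to $\varphi_V$ is therefore a splitting basis for almost all $\nu_i$, hence for $\nu$. So $\nu$ defines a $\Gamma$-filtration $F$ on the $K$-vector space $V$. Its steps are members of $\varphi_V$, hence are $H$-stable.

A $G$-map is filtered for almost all $\nu_i$, hence for $\nu$. If $(e_a)$ and $(e'_b)$ are adapted to $\varphi_V$ and $\varphi_W$, then $(e_a\otimes e'_b)$ is a splitting basis of $V\otimes W$ with additive values for almost all $\nu_i$, hence for $\nu$. Thus $F$ is a tensor filtration. Finally $\sN(V)\subset F^{>0}V$, because $(V,\sN(V),>)\in\Sigma$.

\subsubsection{Conclusion} Write a morphism of $\sC$ as $f=f_0+f_1$ according to \eqref{hom}. Then $f_0$ is filtered, and $f_1\in F^{>0}(V^\vee\otimes W)$ maps $F^\gamma V$ into $F^{>\gamma}W$. So $f$ is filtered and $\gr f=\gr f_0$. A non-zero $G$-map restricts to a split injection on a non-zero direct summand, so $\gr f_0=0$ only if $f_0=0$.

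Under P2, the values of $\nu$ on a generating object generate a subgroup of $\Gamma$ containing all values of $\nu$. Under P2 and P3, the scheme $\X$ is of finite type \cite[Th.~2.3.1]{A}, so $\X=\X_v$ for some $v\in\sN(V)$. Every element of $\sN(W)$ is then the value at $v$ of an equivariant polynomial map $V\to W$ without constant term, and it suffices to apply Lemma \ref{K} a) to $U=Kv$. This proves 2).

For 3), the spaces $F^{>0}V$ satisfy \eqref{ax}. If $\Rep G\subset\sC\subset\sC_F$, then $\sC(\one,V)$ is the direct sum of $V^G$ and $\sC(\one,V)\cap F^{>0}V$, so $\sC$ is a $G$-category. The converse is 2). \qed

\subsection{Examples and limits of the statement}\label{limits}

\subsubsection{\it Example} For any affine $K$-group scheme $L$, the category $\Rep L$ satisfies P1, with $H=L$. Hence the representations of $L$ carry functorial and multiplicative filtrations by subrepresentations, such that $\gr f=0$ exactly when $f\in\sN$. For $L=\mathbb G_a$, the monodromy filtration of a nilpotent operator is such a filtration.

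\subsubsection{\it All ordered groups are needed} For $\sC=\Fil_\Gamma$, a filtration as in 2) indexed by $\Gamma'$ gives, on objects of rank one, an embedding of ordered groups $\Gamma\to\Gamma'$. The lexicographic group $\Z^2$ shows that real indices do not suffice, even under P2.

\subsubsection{\it The orbit need not be open} This is shown by $\Gm^{\mathbb N}$ acting on $\mathbb A^{\mathbb N}$.

\subsubsection{\it Super fiber functors are not enough} Consider the finite-dimensional $\Z/2$-graded complexes endowed with a $\Z$-filtration on their cohomology. Morphisms are the chain maps that are filtered on cohomology. This tensor category is rigid and pseudo-abelian, and has a faithful tensor functor to super vector spaces.

Let $f:\one\to L$ be the identity of $K$, with target in filtration degree $1$, and let $P\ne0$ be acyclic. Then $f\otimes\mathrm{id}_P$ is invertible, while $f$ is not. This cannot happen in a category of equivariant vector bundles with $\End(\one)=K$, even over a superscheme, because a non-zero bundle then has non-zero rank everywhere. Part 2) fails too, since $\mathrm{id}_P\in\sN$.

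\section{Properties of the construction}

\subsection{Which homogeneous spaces occur} A subgroup of $G$ is \emph{observable} if it is an intersection of stabilizers of vectors in representations. For $G$ algebraic, an \emph{affine embedding} of $G/H$ is an affine $G$-variety containing it as a dense open orbit.

\begin{thm}\label{T2}
For a closed subgroup $H\ne G$ of a proreductive $K$-group $G$, the following are equivalent:

a) $H$ is the stabilizer of $x$ in some Rees space $(\X,x)$;

b) $H$ is observable and fixes a non-zero null vector.

\noindent If $G$ is algebraic, they are also equivalent to each of the following:

c) $G/H$ has a fix-pointed affine embedding;

d) $G/H$ has an affine embedding with non-empty boundary;

e) $H$ is observable, and either $H$ is not reductive, or some cocharacter of $G$ defined over $K$ centralizes $H$ without factoring through $H$.
\end{thm}

The equivalence of d) and e) goes back to Luna and Kempf \cite{Lu}\cite{Ke}. Over $\bar K$, it was known that d) yields an embedding with a fixed point \cite[\S3.4]{Ar}. Whether this point can be made the only closed orbit is the question asked in \cite[\S1.1.3]{A}.

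\begin{proof}
a) $\Rightarrow$ b) follows from \S\ref{Gcat} and \S\ref{null}.

b) $\Rightarrow$ a), c). Let $w\ne0$ be an $H$-fixed null vector. By Lemma \ref{K}, it has positive weights for a $K$-cocharacter $\lambda$ of some algebraic quotient $G_0$. We first lift $\lambda$ to $G$. By Zorn's lemma, there is a minimal closed subgroup $D\subset G$ with image $\lambda(\Gm)$ in $G_0$. Any algebraic quotient of $D$ dominating $\lambda(\Gm)$ contains a one-dimensional split torus mapping onto $\lambda(\Gm)$, and equals that torus by minimality. So $D$ is diagonalizable, with character group contained in $\Q$. It defines a tensor $\Q$-filtration $F$ on $\Rep G$ with $w\in F^{>0}$.

The spaces $\sN(V)=V^H\cap F^{>0}V$ satisfy \eqref{ax}. For $v\in V^H$ and $n$ large, they contain the vector $(w,\,v\otimes w^{\otimes n})$, and the stabilizer of this vector fixes $v$. Since $H$ is observable, it is the group attached to this $G$-category, which gives a). If $G$ is algebraic, choose $v$ with stabilizer exactly $H$. The orbit closure of $(w,\,v\otimes w^{\otimes n})$ then gives c).

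c) $\Rightarrow$ d) is clear, as $H\ne G$.

d) $\Rightarrow$ b). An affine embedding is a closed $G$-subvariety of a representation, so $H$ is observable. A finite-dimensional subrepresentation generating the ideal of the boundary defines an equivariant map to a representation, whose zero locus is the boundary. The image of the base point is non-zero, null and $H$-fixed.

e) $\Rightarrow$ b). Let $v$ have stabilizer $H$. If $H$ is not reductive, then $Gv$ is not affine by Matsushima's criterion, and its closure gives d). If $\lambda$ centralizes $H$ without factoring through it, then $v$ has a non-zero component of non-zero $\lambda$-weight. This component is null and $H$-fixed.

b) $\Rightarrow$ e). Suppose $H$ reductive, and take $\lambda$ as in Lemma \ref{K} a) for $U=Kw$. The stabilizer of $F_\lambda$ in $G$ contains $H$, and is the semidirect product of a unipotent group by the centralizer of $\lambda$. By Mostow's conjugacy theorem for Levi subgroups \cite{Mo}, we may conjugate $\lambda$ by a $K$-point of this unipotent group so that it centralizes $H$. It does not fix $w$, so it does not factor through $H$.
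\end{proof}

\subsection{Bondal's question} An additive category is \emph{quasi-abelian} if it has kernels and cokernels, if cokernels are stable under pull-back, and if kernels are stable under push-out. Bondal asked how to recognize this property on $\X$ \cite[\S3.1.2]{A}.

\begin{thm}\label{T3}
For a $G$-category $\sC$ with Rees space $\X$, the following are equivalent:

a) $\sC$ is quasi-abelian;

b) $\sC$ has kernels;

c) the sheaf kernel of any morphism in $\Vect_G(\X)$ is a vector bundle.

\noindent If $\X$ is of finite type, they are also equivalent to:

d) $\X$ is isomorphic to a representation of $G$ of dimension at most $2$.
\end{thm}

\begin{proof}
View the objects of $\sC$ as modules over $A=\sO(\X)$. Since $\sC(V\otimes A,E)=\Hom_G(V,E)$ for all $V$, a kernel in $\sC$ is a kernel of modules. Thus a) $\Rightarrow$ b) $\Leftrightarrow$ c).

Assume c). Cokernels exist by duality. Let $p:E_1\to E_0$ have kernel $E_2$, and let $M$ be its cokernel as a module. Then $p$ is a cokernel in $\sC$ if and only if $0\to E_0^\vee\to E_1^\vee\to E_2^\vee$ is exact, that is, if and only if
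\begin{equation}\label{grade}
\Hom_A(M,A)=\Ext^1_A(M,A)=0.
\end{equation}
We use McCoy's theorem \cite[Ch.~3]{No} in the following form: for $M$ finitely presented and $Q$ any module, $\Hom_A(M,Q)=0$ if and only if $\Ann M$ kills no non-zero element of $Q$. Let $J$ be an injective hull of $A$. As $A\subset J$ is essential, $\Hom_A(M,A)=0$ is equivalent to $\Hom_A(M,J)=0$, and in that case $\Ext_A^1(M,A)=\Hom_A(M,J/A)$. So \eqref{grade} means that $\Ann M$ kills no non-zero element of $J\oplus J/A$.

The module cokernel of a pull-back of $p$ is a finitely presented submodule of $M$. Its annihilator contains $\Ann M$, so it satisfies \eqref{grade} whenever $M$ does. Hence cokernels are stable under pull-back, and a) follows by duality.

Now let $\X$ be of finite type, and let $\m$ be the ideal of $o$. Under c), the module $A/\m$ has projective dimension at most $2$, so $A_\m$ is regular of dimension at most $2$. Let $U$ be a $G$-stable complement of $\m^2$ in $\m$. Every proper $G$-ideal lies in $\m$, while the annihilator of $\bigcap_n\m^n$ does not, by Krull's theorem. So $\bigcap_n\m^n=0$, and
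\[
\mathrm{Sym}\,U\subset A\subset\prod_n\mathrm{Sym}^nU .
\]
Since $(\mathrm{Sym}\,U)^G\subset A^G=K$, the isotypic components of $\mathrm{Sym}\,U$ are finite-dimensional, by Hilbert's finiteness theorem. Therefore $A=\mathrm{Sym}\,U$, which is d). Conversely, under d) the ring $A$ has global dimension at most $2$, which gives c).
\end{proof}

\subsection{Criteria of semisimplicity} If $G$ is algebraic and has no non-trivial cocharacter over $K$, then $\sC=\bar\sC$ by \S\ref{null} and Lemma \ref{K}. This extends \cite[Criterion 3.4.2]{A} to non-commutative groups. The other criterion of \emph{loc.~cit.} is the case of the next one where $K=\bar K$, $n=1$ and $H$ contains the homotheties.

\begin{cri}\label{crit}
Assume that $\sC$ is generated by objects $V_1,\dots,V_n$ that are irreducible $K$-representations of $H$. Then $\sC=\bar\sC$ if and only if every non-zero morphism $\one\to\bigotimes_j(\det V_j)^{\otimes a_j}$, with $a_j\in\Z$, is invertible.
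\end{cri}

\begin{proof}
Necessity is clear. Conversely, let $0\ne v\in\sN(V)$, and let $G'$ be the normal subgroup $G\cap\prod SL(V_j)$ of $G$. Suppose that $v$ is null for $G'$. Lemma \ref{K} a) then gives a non-trivial $K$-cocharacter of $G'$ with $H$-stable filtration. By irreducibility it acts on each $V_j$ by homotheties. These have determinant $1$, so the cocharacter is trivial, a contradiction.

Hence some $G'$-invariant form of degree $d>0$ does not vanish at $v$. Since the determinants embed $G/G'$ in $\Gm^n$, we may take it to be a $G$-eigenvector. It then defines a $G$-map $V^{\otimes d}\to L=\bigotimes_j(\det V_j)^{\otimes a_j}$ for some $a_j$. The image of $v^{\otimes d}$ is a non-zero element of $\sN(L)$, which is not invertible.
\end{proof}

\section{Applications to pure motives}

\subsection{Numerical equivalence as an associated graded} Fix a field $k$ and a classical Weil cohomology $\mathrm H^*$ with coefficient field $K$. Unless otherwise stated, motives are taken modulo homological equivalence, with coefficients in $K$ \cite{A1}. On motives with algebraic K\"unneth projectors, we modify the commutativity constraint by the usual sign. Realization is then a fiber functor as in P1, and $\sN$ is the ideal of numerically trivial correspondences. For $\ell$-adic cohomology, the Galois group of $k$ acts through $H$. Theorem \ref{T1} 2) gives at once:

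\begin{thm}\label{T4}
There are a totally ordered abelian group $\Gamma$ and $H$-stable $\Gamma$-filtrations on the spaces $\mathrm H^i(Y)(r)$, for all smooth projective $k$-varieties $Y$ with algebraic K\"unneth projectors, with the following properties. They are compatible with the K\"unneth isomorphisms and with algebraic correspondences. The class of any algebraic cycle lies in $F^0$, and it lies in $F^{>0}$ if and only if the cycle is numerically trivial.
\end{thm}

If $k$ is algebraic over a finite field, this covers all smooth projective varieties \cite{KM}. Over any field, the same proof applies to the K\"unneth motives of \cite[\S4.2.2]{A}.

\subsection{Self-dual motives} Call a motive $M$ \emph{self-dual} if it is a finite sum $\bigoplus M_w$, where the realization $V_w$ of $M_w$ lies in degree $w$, and if isomorphisms $M_w\cong M_w^\vee(-w)$ are given. They induce perfect pairings $\psi_w:V_w\otimes V_w\to K(-w)$. A graded subspace $W$ of $V=\bigoplus V_w$ is \emph{isotropic} if $\psi_w(W_w,W_w)=0$ for all $w$. For instance, $h(Y)$ is self-dual if $Y$ satisfies the standard conjecture of Lefschetz type.

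Let $\sC$ be the pseudo-abelian rigid tensor category generated by $M$ and $\one(1)$, and let $G$ and $H$ be its groups.

\begin{thm}\label{T5}
Let $M$ be self-dual, and suppose that numerical and homological equivalence differ on $\sC$. Then there are non-zero isotropic subspaces $W_1\supset\dots\supset W_s$ of $V$, with $s\ge1$ and repetitions allowed, such that:

i) each $W_i$ is stable under $H$ and under $\End M$;

ii) for some $n>0$ and $r\in\Z$, the group $H$ acts trivially on the line $(\bigotimes_i\det W_i)^{\otimes n}(r)$.
\end{thm}

\begin{proof}
The representation $R=V\oplus K(-1)$ of $G$ is faithful. Let $U$ be the direct sum of one non-zero space $\sN(V')$, of $\sN(V^\vee\otimes V)$, and of the spaces $\sN(V_w^\vee\otimes V_w^\vee(-w))$. By \S\ref{null}, Lemma \ref{K} b) applies to $U$. It gives a non-trivial cocharacter $\lambda$ whose filtration $F$ is $H$-stable, and a character $\chi$ of finite order. By \eqref{hom}, the endomorphisms of $M$ and the pairings $\psi_w$ are filtered.

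Let $b$ be the weight of $\lambda$ on $K(-1)$, and put $d_w=\dim V_w$. Passing to $\bar\sC$, one has $V_w\cong V_w^\vee(-w)$ as representations of $G$. So the weights of $\lambda$ on $V_w$ add up to $w\,b\,d_w/2$. The cohomological degree defines a cocharacter $\mu$ of $H$, and $\chi\circ\mu$ is trivial. Computing its exponent gives
\[
b\,\Big(2+\sum_w w^2d_w/2\Big)=0,
\]
so $b=0$.

It follows that $\gr^{-i}V_w\cong(\gr^iV_w)^\vee(-w)$ as representations of $H$. Put $W_i=F^iV$ for $i\ge1$. Since $\lambda$ is non-trivial and its weights on $V$ are symmetric, $W_1\ne0$. This subspace is isotropic, because $\psi_w$ maps $F^1V_w\otimes F^1V_w$ into $F^2K(-w)=0$. Finally, up to a Tate twist, $\chi$ is
\[
\bigotimes_{i>0}(\det\gr^iV)^{\otimes2i}=\Big(\bigotimes_{i>0}\det W_i\Big)^{\otimes2},
\]
which proves ii).
\end{proof}

\subsubsection{\it Remark} For Betti cohomology, the $W_i$ are rational Hodge substructures, and these cannot be isotropic for a polarization. One recovers in this way Lieberman's theorem on complex abelian varieties \cite{Li}.

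\subsection{Clozel's primes over finitely generated fields}

\subsubsection{} Let $k$ be algebraic over a finitely generated field $k_0$. We use $\ell$-adic cohomology, with $\ell\ne\operatorname{char}k$. Let $M$ be a Chow motive over $k$ with rational coefficients, whose homological motive with coefficients in $\Q_\ell$ is self-dual.

We enlarge $k_0$ inside $k$ so that $M$ and a basis of its numerical endomorphisms are defined over $k_0$. Let $\Pi$ be the Zariski closure of the image of the Galois group of $k_0$ in $GL(V\oplus\Q_\ell(-1))$. We may also assume that $\Pi$ does not shrink under further finite extensions of $k_0$ in $k$. Every cycle over $k$ is defined over such an extension, so $\Pi\subset H$.

\emph{Frobenius elements} are the geometric Frobenius elements at the closed points of a normal model of $k_0$, of finite type over $\Z[1/\ell]$, over which these data extend. Consider the following two hypotheses, each with an attached commutative $\Q$-algebra $E$.

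\smallskip
(Tate) The $\Pi$-module $V$ is semisimple, and $\End_\Pi V$ is spanned by endomorphisms of $M$. Here $E$ is the center of the algebra $\End_{\rm num}M$ of numerical endomorphisms with rational coefficients.

\smallskip
(Frob) Some Frobenius element $\phi$ has only simple eigenvalues on $V$. Here $E=\Q[\phi]\subset\End V$.

\begin{lemma}\label{CM}
Under either hypothesis, $E$ is a product of totally real fields and CM fields; let $c$ be its complex conjugation. The algebra $E\otimes\Q_\ell$ acts faithfully on $V$, so that $V=\bigoplus_{\p\mid\ell}V_\p$. Every subspace stable under $\Pi$ and $\End M$ is a sum of some of the $V_\p$. The pairings $\psi_w$ put $V_\p$ and $V_{c\p}$ in perfect duality.
\end{lemma}

\begin{proof}
Let $\phi$ be a Frobenius element with residue field $\mathbb F_q$. By Deligne \cite{D}, its eigenvalues on $V_w$ are algebraic numbers, all of whose complex conjugates have absolute value $q^{w/2}$. By the Lefschetz trace formula, $\sum_w(-1)^w\mathrm{Tr}(e\phi^n\mid V_w)$ is rational for each endomorphism $e$ of $M$ that extends over the model.

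Under (Frob), these two facts imply that the characteristic polynomial of $\phi$ on each $V_w$ is rational. So $E$ is a product of number fields, and $V$ is free of rank one over $E\otimes\Q_\ell$. Since $\psi_w$ pairs the eigenvalue $\alpha$ with $q^w/\alpha=\bar\alpha$, all the assertions follow.

Under (Tate), the algebra $\sC(M,M)=\End_\Pi V$ is semisimple, so its nilpotent ideal $\sN(M,M)$ vanishes. Numerical equivalence commutes with extension of coefficients \cite[\S3.2.7]{A1}, hence $\End_\Pi V=\End_{\rm num}M\otimes\Q_\ell$. The $V_\p$ are thus the isotypic components of $V$, which gives the assertion on stable subspaces.

Likewise, the isotypic components $V_\tau$ of $V\otimes\bar\Q_\ell$ are indexed by the homomorphisms $\tau:E\to\bar\Q_\ell$. Each $V_\tau$ lies in a single degree $w$, and $\psi_w$ pairs it with a single component $V_{\tau^*}$. Put $s_\tau(\phi)=(-1)^w\mathrm{Tr}(\phi\mid V_\tau)$, and choose an isomorphism $\bar\Q_\ell\cong\C$. The sum $\sum_\tau\tau(e)s_\tau(\phi)$ is real for all $e\in E$. By linear independence of the $\tau$, this gives $\overline{s_\tau(\phi)}=s_{\bar\tau}(\phi)$. On the other hand, Deligne's theorem gives $\overline{s_\tau(\phi)}=s_{\tau^*}(\phi)$.

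Frobenius elements are dense by Chebotarev's theorem, and distinct isotypic components have linearly independent characters. Hence $\bar\tau=\tau^*$. In particular, the involution $\tau\mapsto\bar\tau$ does not depend on the isomorphism $\bar\Q_\ell\cong\C$. This means that the factors of $E$ are totally real or CM, and that $\tau^*=\tau c$.
\end{proof}

\begin{thm}\label{T6}
Let $M_1,\dots,M_n$ be motives as above, each satisfying {\rm(Tate)} or {\rm(Frob)}, with algebras $E_1,\dots,E_n$. Let $\sC$ be the category generated by the $M_j$ and $\one(1)$.

\smallskip
1) If complex conjugation fixes every prime of every $E_j$ above $\ell$, then numerical equivalence and $\ell$-adic homological equivalence coincide on $\sC$. This condition on primes holds for a set of $\ell$ of positive density, and for all $\ell$ if the $E_j$ are totally real.

\smallskip
2) Let $\ell$ be arbitrary, and suppose that all the $M_j$ satisfy {\rm(Tate)}. Then the two equivalences coincide on $\sC$ if and only if they coincide on the subcategory generated by $\one(1)$ and by the determinants of the direct summands, with coefficients in $\Q_\ell$, of the $M_j$.
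\end{thm}

\begin{proof}
1) Otherwise, apply Theorem \ref{T5} to $M=\bigoplus M_j$. The subspace $W_1$ is stable under the projectors onto the $M_j$. By Lemma \ref{CM}, it contains some component $V_\p$ of the realization of some $M_j$. As $c\p=\p$, the pairing is non-degenerate on $V_\p$. This contradicts the isotropy of $W_1$.

The factors of the $E_j$ embed in a CM field that is Galois over $\Q$, and $c$ is central in its Galois group. The condition holds whenever $c$ lies in the decomposition groups at $\ell$. These $\ell$ have positive density by Chebotarev's theorem.

2) Under (Tate), the indecomposable summands of the $M_j$ have irreducible realizations under $\Pi$, hence under $H$. Criterion \ref{crit} applies.
\end{proof}

\subsubsection{\it Examples} 1) Let $Y$ be any smooth projective $k$-variety. Suppose that $\mathrm H^*(Y)$ is a semisimple $\Pi$-module and that the Tate classes on $Y\times Y$ are algebraic. The K\"unneth projectors and the inverses of the hard Lefschetz isomorphisms \cite{D} are Tate classes, so $h(Y)$ is self-dual and satisfies (Tate). If $\ell$ satisfies the condition in 1), then Conjecture D holds for \emph{all} powers of $Y$. For $k$ finite, this is essentially Milne's theorem \cite{M1}.

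\smallskip
2) For an abelian variety $A$, the motive $h^1(A)$ satisfies (Tate), by the theorems of Tate, Zarhin, Mori and Faltings. Theorem \ref{T6} 1) thus contains both Theorems 4.6.1 and 4.6.2 of \cite{A}, which are proved there by two different methods.

\smallskip
3) Let $Y$ be a smooth projective surface over a finitely generated field. Its motive is a sum of self-dual pieces: Tate twists of Artin motives, Tate twists of motives $h^1(A)$, and the transcendental part $t_2(Y)$ \cite{KMP}. All but the last satisfy (Tate). Suppose that one Frobenius element has simple eigenvalues on $t_2(Y)$; this does not depend on $\ell$. Then, with no conjectural hypothesis, numerical and $\ell$-adic homological equivalence coincide on all powers of $Y$ for a set of $\ell$ of positive density.

\end{document}
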